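\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remar}[prop]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Nm}{\mathrm N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title[Arthur parameters and congruences]{Arthur parameters and congruences for even unimodular lattices over real quadratic fields}
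\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the global Arthur parameters and degrees of all $15$ Hecke eigenforms for the even unimodular lattices of rank $12$ over $\Q(\sqrt5)$, and the parameters of all $31$ eigenforms in rank $8$ over $\Q(\sqrt3)$. Dummigan and Fretwell had proved $10$ and $16$ of these parameters, and had no candidate in six cases. The new constituents come from Hilbert modular forms of odd weight and from definite unitary groups. We also prove their conjecture on congruences for Hilbert modular forms of non-parallel weight, over every real quadratic field, with weaker hypotheses and modulo prime powers.
\end{abstract}
\maketitle

\section{Introduction}
Nebe and Venkov \cite{NV} diagonalised the Kneser neighbour operator on the Niemeier lattices. Ikeda \cite{Ik} identified most of the resulting theta series, and Chenevier and Lannes \cite{CL} found the global Arthur parameters of all $24$ eigenvectors. Ikeda and Yamana \cite{IY} treated rank $8$ over $\Q(\sqrt2)$.

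Dummigan and Fretwell \cite{DF} took up two larger genera. For the $15$ classes of rank $12$ over $\Q(\sqrt5)$, enumerated in \cite{CH}, they proved $10$ parameters, conjectured two more and had no candidate for three. Two of the degrees were only bounded. For the $31$ classes of rank $8$ over $\Q(\sqrt3)$, enumerated in \cite{Hu}, they proved $16$ parameters, conjectured $12$ more and again had no candidate for three. We know of no later progress on these cases.

We settle all of them, in Theorems \ref{five} and \ref{three}. Over $\Q(\sqrt5)$, every parameter turns out to be built from $\GL_2$. Two of the missing ones involve Hilbert modular forms of odd weight, such as Gundlach's form of weight $5$ \cite{Gu}. The associated representations of $\GL_2$ have a central character that is not algebraic, but this character cancels in adjoint lifts and tensor products. The third missing parameter was considered in \cite{DF}, and rejected because of a slip in normalisation. Over $\Q(\sqrt3)$, the three missing parameters involve representations induced from $\GL_2$ and $\GL_3$ over $\Q(\zeta_{12})$, a possibility raised in \cite[Remark 8.2]{DF}. We construct these on definite unitary groups.

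To show that a parameter occurs we use Arthur's multiplicity formula for $\SO_N$, as extended by Ta\"ibi \cite{T1}. This does not say whether the eigenvector is constant on isometry classes or changes sign under improper isometries. We decide that using poles of $L$-functions, in the spirit of \cite[\S5]{CT}. The eigenvectors are then recognised in the tables of \cite{DF}, and the further calculations needed are done by hand. These results rest on \cite{Ar}, whose outstanding ingredients are supplied by the preprints \cite{AGIKMS} and \cite{HD}.

Congruences between the eigenvectors led Dummigan and Fretwell to a general conjecture \cite[Conjecture 7.6]{DF}, predicting Eisenstein congruences for level one Hilbert cusp forms of non-parallel weight. They report that Naganuma had observed instances. (For parallel weight see \cite{FR}.) We prove the conjecture in Corollary \ref{conj}, as a case of Theorem \ref{eis}, which needs neither their auxiliary elliptic modular form nor their condition at the ramified primes. The proof is independent of \cite{Ar}. It follows Harder's approach through boundary cohomology \cite{Ha}, but here the boundary cohomology is entirely torsion. Its order is governed by the fundamental unit, as for the dihedral congruences in \cite{Hi}.

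In \S2 we give criteria for a parameter to occur. We treat $\Q(\sqrt5)$ in \S3, $\Q(\sqrt3)$ in \S4, and the congruences in \S5.

\section{Preliminaries}
\subsection{Lattices and parameters}
Until \S5, $(E,N)$ is $(\Q(\sqrt5),12)$ or $(\Q(\sqrt3),8)$, and $L$ is an even unimodular $\OO_E$-lattice in a totally positive definite space $(V,Q)$ of dimension $N$. Each completion $L_\pp$ is a sum of hyperbolic planes \cite[\S6, Remark 8.4]{DF}. Let $M$ be the space of complex functions on the set of $\SO(V)$-orbits in the genus of $L$. An improper isometry induces an involution $\iota$ of $M$, with eigenspaces $M^\pm$. The space studied in \cite{DF} is $M^+$. We keep the numbering of its eigenvectors $v_i$, and the notation for Hilbert modular forms, from there. The \emph{degree} $g_i$ is the least $m$ such that the degree $m$ theta series of $v_i$ is non-zero.

Let $\psi=\bigoplus_k\Pi_k[d_k]$ be a formal sum of distinct terms, with $\Pi_k$ a self-dual cuspidal representation of $\GL_{n_k}(\A_E)$, unramified at all finite places. Its Satake parameter is
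$$t_\pp(\psi)=\bigoplus_k t_\pp(\Pi_k)\otimes\mathrm{diag}\bigl(\Nm\pp^{(d_k-1)/2},\ldots,\Nm\pp^{(1-d_k)/2}\bigr).$$
The \emph{weights} of $\Pi_k$ at the real place $\infty_j$ are the $w$ such that $(z/\bar z)^w$ occurs in its Langlands parameter. Those of $\Pi_k[d_k]$ are obtained by adding $\frac{d_k-1}2,\ldots,\frac{1-d_k}2$. We call $\psi$ \emph{admissible} if
\begin{itemize}
\item $\Pi_k$ is orthogonal for odd $d_k$ and symplectic for even $d_k$;
\item the central characters satisfy $\prod_k\omega_k^{d_k}=1$;
\item the weights of $\psi$ at each real place are $0,0,\pm1,\ldots,\pm(N/2-1)$.
\end{itemize}
A self-dual $\Pi_k$ with distinct weights is orthogonal if they are integers, and symplectic if they lie in $\frac12+\Z$, by \cite[Theorem 1.4.2]{Ar}. Let $M_\psi\subset M$ be the Hecke eigenspace with Satake parameters $t_\pp(\psi)$. The neighbour operator $T_\pp$ acts on it by $\Nm\pp^{N/2-1}\tr t_\pp(\psi)$.

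\subsection{The multiplicity formula}
Let $e_j(k)$ be the number of positive odd weights of $\Pi_k[d_k]$ at $\infty_j$.

\begin{prop}[Arthur, Ta\"ibi]\label{amf}
The space $M$ is the direct sum of the $M_\psi$ with $\psi$ admissible. For such $\psi$, we have $M_\psi\neq0$ if and only if
\begin{equation}\label{sign}
(-1)^{e_1(k)+e_2(k)}=\prod_{l:\ d_l\not\equiv d_k\ (2)}\epsilon(\tfrac12,\Pi_k\times\Pi_l)^{\min(d_k,d_l)}
\end{equation}
for every $k$ with $n_kd_k$ even.
\end{prop}
\begin{proof}
This is \cite[Theorem 4.0.1]{T1} for $\SO(V)$, viewed as a pure inner form of the split group. We specify the local input. Take the Whittaker datum given by a pinning over $\Z$. It does not depend on the additive character, locally or globally, because half the sum of the positive coroots is a cocharacter of $\SO_N$. So it is compatible with $\SO(L_\pp)$ at every $\pp$, and it is the same datum at both real places.

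The packet at $\pp$ has a spherical member exactly when the local parameter is unramified, and that member has trivial character \cite[Lemma 4.1.1]{T2}. The packet at $\infty_j$ consists of the trivial representation. Its character has value $(-1)^{e_j(k)}$ on the element acting as $-1$ on the $k$th summand only \cite[\S\S8.4--8.5]{CL}. (The opposite normalisation multiplies this by $(-1)^{n_kd_k/2}$ at both places.) These elements and $-1$ generate the component group, and $-1$ imposes no condition since there are two real places. The right side of \eqref{sign} is Arthur's character.
\end{proof}

The products $\Pi_k\times\Pi_l$ in \eqref{sign} are symplectic and unramified, so their finite root numbers are $1$. Hence
\begin{equation}\label{root}
\epsilon(\tfrac12,\Pi_k\times\Pi_l)=\prod_{j=1,2}\ \prod_{w>0}i^{2w+1},
\end{equation}
where $w\in\frac12+\Z$ runs over the positive weights of the tensor product at $\infty_j$. Call $\psi$ \emph{parallel} if each summand has the same weights at both real places. Then both sides of \eqref{sign} are squares of signs, which gives the following.

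\begin{cor}\label{par}
If $\psi$ is admissible and parallel, then $M_\psi\ne0$.
\end{cor}

\subsection{Improper isometries}
\begin{prop}\label{plus}
Suppose that $M_\psi\neq0$. Then $M_\psi\cap M^+\neq0$ in each of the following cases.
\begin{enumerate}
\item $\psi$ has a summand $[d]$ with $d\le N-3$ odd, and every other summand satisfies either $d_k\le d$, or $d_k=2$ and $L(\frac12,\Pi_k)\neq0$.
\item Every $d_k$ is even.
\end{enumerate}
\end{prop}
\begin{proof}
We use two standard facts \cite{JS}: for unitary cuspidal $\Pi$, the eigenvalues $\alpha$ of $t_\pp(\Pi)$ satisfy $\Nm\pp^{-1/2}<|\alpha|<\Nm\pp^{1/2}$, and $L(s,\Pi)$ has no zero with $\mathrm{Re}\,s\geq1$.

(1) For any finite set $S$ of places, $L^S(s,[d])$ has a pole at $s_0=(d+1)/2$, and the other summands have no zero there. Write $s_0=N/2-m$, so that $0<m<N/2$. Suppose that $0\neq f\in M_\psi\cap M^-$. Then $g\mapsto\det(g_{\infty_1})f(g_fL)$ is an automorphic form on $\mathrm O(V)(\A_E)$. It gives an irreducible representation $\pi$, cuspidal because $V$ is anisotropic, which is spherical at all finite places and has archimedean components $\det$ and $1$.

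By \cite[Theorem 1.1]{GJS}, a pole of $L^S(s,\pi)$ at $N/2-m>0$ implies that $\pi\otimes\prod_{v\in T}\det_v$ has a non-zero theta lift to the symplectic group of rank $m$, for some finite set $T$ of places of \emph{even} cardinality. So each local component of this twist is a quotient of the Schwartz space $\mathcal S(V_v^m)$, on which $\mathrm O(V_v)$ acts linearly.

Let $K_v=\mathrm O(L_v)$ for finite $v$, and $K_v=\mathrm O(V_v)$ for real $v$. We claim that each $x\in V_v^m$ is fixed by a reflection in $K_v$. This is clear for real $v$. For finite $v$, the vectors of $L_v$ orthogonal to $x$ form a primitive sublattice of rank greater than $N/2$. Its reduction cannot be totally singular, so it contains some $y$ with $Q(y)$ a unit, and we take the reflection in $y$.

It follows that the character $\det$ of $K_v$ does not occur in $\mathcal S(V_v^m)$. This forces $T=\{\infty_1\}$, which has odd cardinality. Thus $M_\psi\cap M^-=0$.

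(2) We argue as in \cite[Proposition 7.5.1]{CL}. Choose an eigenvector $f\in M_\psi$ for the Hecke algebra of $\SO(V)$. Since $t_\pp(\psi)$ has no eigenvalue $\pm1$, the Satake class of $f$ in $\SO_N(\C)$ is not stable under $\mathrm O_N(\C)$. So $\iota f$ has a different Satake class, and $f+\iota f\neq0$.
\end{proof}

\subsection{Some central values}
Let $D$ be the totally definite quaternion algebra over $E$ that is split at all finite places. For odd $a,b$, the level one representation $\Delta_{(a,b)}$, of Hilbert weight $[a+1,b+1]$, corresponds to a form on $D^\times$ with values in $\Sym^{a-1}\otimes\Sym^{b-1}$. We write $\Delta_a=\Delta_{(a,a)}$. For $E=\Q(\sqrt5)$, a maximal order is the icosian ring $R$. It has class number $1$, and $R^\times=\OO_E^\times\Gamma$ with $\Gamma$ binary icosahedral. For $E=\Q(\sqrt3)$, let $\chi$ be the quadratic character attached to $\Q(\zeta_{12})/E$.

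\begin{lem}\label{central}
$L(\frac12,\Pi)\ne0$ for $\Pi=\Delta_5,\Delta_{(7,3)},\Delta_{(3,7)}$ over $\Q(\sqrt5)$, and for $\Pi=\Delta_3,\chi\otimes\Delta_3$ over $\Q(\sqrt3)$.
\end{lem}
\begin{proof}
Let $H=\Q(\zeta_5)$ or $\Q(\zeta_{12})$ respectively, embedded in $D$ with $\OO_H$ inside a maximal order $R$. By \cite[Th\'eor\`eme 2]{Wa}, if an eigenform $f$ has non-zero period along $\A_H^\times/H^\times\A_E^\times$, then $L(\frac12,\Pi)L(\frac12,\chi_{H/E}\otimes\Pi)\ne0$. Since $H$ has class number $1$, this period is the projection of $f(1)$ to the tensor product of the two zero weight lines for $H^\times$.

Over $\Q(\sqrt5)$, we view $f(1)$ as a non-zero $\Gamma$-map from the smaller tensor factor to the other. The smaller factor is irreducible, so the map is injective. In each of $\Sym^2$, $\Sym^4$ and $\Sym^6$, the vectors fixed by $\zeta_5$ form exactly the zero weight line. So the period is non-zero.

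Over $\Q(\sqrt3)$, the finite group $R^\times/\OO_E^\times\subset\SO(3)$ contains a rotation of order $12$, the image of $1-\zeta_{12}$. It therefore preserves the axis of this rotation, which is spanned by a trace zero element $x\in H$. Thus $x\otimes x\in\Sym^2\otimes\Sym^2$ is $R^\times$-invariant. The form supported on the class of $R$ with this value has non-zero period. It is a combination of the two eigenforms attached to $\Delta_3$ and $\chi\otimes\Delta_3$ \cite[\S8]{DF}, so one of them has non-zero period.
\end{proof}

\section{Lattices of rank $12$ over $\Q(\sqrt5)$}
\subsection{Hilbert modular forms of odd weight}
Let $\tau=(1+\sqrt5)/2$ and $u=\pi/(4\log\tau)$. For \emph{even} $a,b$, let $(x_1,x_2)\in D_\infty^\times$, with reduced norms $n_1,n_2$, act on $W=\Sym^{a-1}\otimes\Sym^{b-1}$ by
$$(n_1/n_2)^{iu}\ \Sym^{a-1}(x_1/\sqrt{n_1})\otimes\Sym^{b-1}(x_2/\sqrt{n_2}).$$
The unit $\tau$ acts by $\tau^{4iu}(-1)^{b-1}=1$. So the level one forms with values in $W$ are given by $W^\Gamma$.

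The representations $\Sym^3$ and $\Sym^5$ of $\Gamma$ are irreducible, with rational characters, and $\Sym^7$ is the sum of $\Sym^5$ and the Galois conjugate of $\Sym^1$. Hence $\dim W^\Gamma=1$ for $(a,b)=(4,4),(6,6),(8,2),(2,8)$. The Jacquet--Langlands correspondence gives unitary cuspidal representations $\Delta_4,\Delta_6,\Delta_{(8,2)},\Delta_{(2,8)}$, unramified at all finite places. They share a central character, which is trivial on the ideal $(2)$. Their archimedean components are discrete series of weights $a+1$ and $b+1$, twisted by characters that do not depend on $(a,b)$.

\begin{lem}\label{blocks}
The following are cuspidal, orthogonal and unramified at all finite places, with trivial central character. They have the stated weights at both real places, and the stated traces.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\Pi$ & weights & $4^5\tr t_{(2)}(\Pi)$\\\hline
$\Ad\Delta_4$ & $0,\pm4$ & $-624$\\
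$\Delta_4\otimes\Delta_6^\vee$ & $\pm1,\pm5$ & $-1100$\\
$\Delta_{(8,2)}\otimes\Delta_{(2,8)}^\vee$ & $\pm3,\pm5$ & $100$\\
$\Delta_{(7,3)}\otimes\Delta_{(3,7)}$ & $\pm2,\pm5$ & $1600$\\\hline
\end{tabular}
\end{center}
\end{lem}
\begin{proof}
The field $E$ has no quadratic character unramified at all finite places, so none of our $\GL_2$ representations is dihedral. The two factors in each product have different weights, so are not twists of each other. The lifts therefore exist and are cuspidal, by \cite{GJ} and \cite[Theorem M]{Ra}. They are self-dual because the two factors have the same central character. The archimedean twists cancel, giving the stated weights. The central characters are unramified and of order at most $2$, hence trivial.

The operator $T_{(2)}$ acts on $W^\Gamma$ by $2\tr t_{(2)}=\frac1{120}\sum_x\tr(x|W)$, summed over the $600$ elements of $R$ of reduced norm $2$. Define $P_0=1$, $P_1=y$ and $P_{n+1}=yP_n-2P_{n-1}$. If $y$ is the reduced trace of $x$, with conjugate $y'$, then
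$$\tr(x|W)=2^{1-(a+b)/2}P_{a-1}(y)P_{b-1}(y').$$
The $600$ elements are the vertices of a $120$-cell, and the coordinates in \cite[\S8.7]{Co} give the following counts. The conjugates of the last two columns also occur, with the same counts.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$y$, up to sign & $0$ & $1$ & $2$ & $\sqrt5$ & $\tau$ & $\tau^2$\\\hline
number of $x$ & $60$ & $120$ & $60$ & $40$ & $120$ & $40$\\
$P_3(y)$ & $0$ & $-3$ & $0$ & $\sqrt5$ & $-\sqrt5$ & $4\tau^2-3$\\
$P_5(y)$ & $0$ & $5$ & $-8$ & $-3\sqrt5$ & $\tau-5$ & $3\tau^2+3$\\
$P_7(y)$ & $0$ & $-3$ & $0$ & $-7\sqrt5$ & $\tau+12$ & $5\tau^2-12$\\\hline
\end{tabular}
\end{center}
Summing, $\tr t_{(2)}$ is $-10/16$ for $\Delta_4$, $110/64$ for $\Delta_6$, and $10/32$ for $\Delta_{(8,2)}$ and $\Delta_{(2,8)}$. For $\Delta_{(7,3)}$ and $\Delta_{(3,7)}$ it is $-160/4^{7/2}$, by \cite[\S7]{DF}. In each case $\det t_{(2)}=1$, and the last column follows.
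\end{proof}

\subsection{The parameters}
The eigenvalues below are those of \cite[\S7]{DF}. Note that they are distinct.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$\mathbf i$ & $\lambda_i(T_{(2)})$ & $g_i$ & Global Arthur parameter $\psi_i$\\\hline
$\mathbf1$ & $1399125$ & $0$ & $[1]\oplus[11]$\\
$\mathbf2$ & $348900$ & $1$ & $\Sym^2\Delta_5\oplus[9]$\\
$\mathbf{3,4}$ & $89250\pm150\sqrt{809}$ & $2$ & $\Delta_9^{(2)}[2]\oplus[1]\oplus[7]$\\
$\mathbf5$ & $27300$ & $6$ & $\Delta_5[6]$\\
$\mathbf6$ & $24000$ & $3$ & $\Sym^2\Delta_5\oplus\Delta_7[2]\oplus[5]$\\
$\mathbf7$ & $21300$ & $3$ & $\Ad\Delta_4\oplus(\Delta_{(8,2)}\otimes\Delta_{(2,8)}^\vee)\oplus[5]$\\
$\mathbf8$ & $18300$ & $4$ & $\Delta_7[4]\oplus[1]\oplus[3]$\\
$\mathbf9$ & $10800$ & $4$ & $(\Delta_{(7,3)}\otimes\Delta_{(3,7)})\oplus\Delta_7[2]\oplus[1]\oplus[3]$\\
$\mathbf{10}$ & $9600$ & $4$ & $\Delta_{(9,5)}[2]\oplus\Delta_{(5,9)}[2]\oplus[1]\oplus[3]$\\
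$\mathbf{11,12}$ & $8850\pm150\sqrt{809}$ & $4$ & $\Delta_9^{(2)}[2]\oplus\Delta_5[2]\oplus[1]\oplus[3]$\\
$\mathbf{13}$ & $7200$ & $5$ & $\Sym^2\Delta_5\oplus\Delta_5[4]\oplus[1]$\\
$\mathbf{14}$ & $-6000$ & $5$ & $\Sym^2\Delta_5\oplus\Delta_{(7,3)}[2]\oplus\Delta_{(3,7)}[2]\oplus[1]$\\
$\mathbf{15}$ & $900$ & $5$ & $\Ad\Delta_4\oplus(\Delta_4\otimes\Delta_6^\vee)\oplus\Delta_5[2]\oplus[1]$\\\hline
\end{tabular}
\end{center}

\begin{thm}\label{five}
All fifteen parameters and degrees are as in the table.
\end{thm}
\begin{proof}
By \cite[Propositions 7.1, 7.2]{DF}, it remains to treat the parameters for $i=7,9,10,14,15$, and to show that $g_{14},g_{15}\geq5$. These five parameters are admissible. Once we know that $M_{\psi_i}\neq0$, Proposition \ref{plus}(1) gives an eigenvector in $M^+$, with $d=5,3,3,1,1$ respectively. In the last two cases this uses Lemma \ref{central}. The eigenvector is then identified by its $T_{(2)}$-eigenvalue. We use the Hecke eigenvalues $20,140,320$ of $\Delta_5,\Delta_7,\Delta_{(9,5)}$ at $(2)$, from \cite[\S7]{DF}.

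$\mathbf{i=7,9,15}$. These parameters are parallel, so Corollary \ref{par} applies. Adding the contributions of the summands in order, the eigenvalues are
\begin{gather*}
-624+100+21824=21300,\qquad 1600+2800+1024+5376=10800,\\
-624-1100+1600+1024=900.
\end{gather*}

$\mathbf{i=10,14}$. The summands of even dimension have the form $\Delta_{(a,b)}[2]$, so $e_1(k)=e_2(k)=1$. By \eqref{root}, the root numbers of $\Delta_{(9,5)}$, $\Delta_{(7,3)}$ and $\Delta_{(7,3)}\times\Sym^2\Delta_5$ are $i^{10+6}$, $i^{8+4}$ and $i^{30+26}$. All equal $1$, and the same holds with the real places exchanged. Thus \eqref{sign} holds. The eigenvalues are
$$2\cdot1600+1024+5376=9600,\qquad -624-2\cdot3200+1024=-6000.$$

Finally, if $g_i\le4$ then $\Nm\pp$ is an eigenvalue of $t_\pp(\psi_i)$, by Rallis's theorem \cite[Proposition 2.1(2), \S4]{DF}. In $\psi_{14}$ and $\psi_{15}$ every $d_k$ is at most $2$, so all the eigenvalues have absolute value less than $\Nm\pp$.
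\end{proof}

\begin{remar}
In the discussion after \cite[Proposition 7.2]{DF}, $\psi_9$ is rejected because it appears to give the eigenvalue $34800$. There the contribution of the tensor product is taken to be $(-160)^2$, whereas it is $4^5(-160)^2/4^7$.
\end{remar}

\section{Lattices of rank $8$ over $\Q(\sqrt3)$}
\subsection{Forms on unitary groups}
Let $\zeta=e^{2\pi i/12}$ and $H=\Q(\zeta)$. The extension $H/E$ is unramified at all finite places. Let $\iota_1,\iota_2$ be the embeddings of $H$ sending $\zeta$ to $\zeta,\zeta^5$. The field $H$ has class number $1$, and its units are generated by $1-\zeta$ and its complex conjugate. The arguments of $1-\zeta$ under $\iota_1,\iota_2$ are $-5\pi/12,-\pi/12$. So for $a,b\in\frac12\Z$, an unramified Hecke character $\mu_{a,b}$ of $H$ with weight $a$ at $\iota_1$ and weight $b$ at $\iota_2$ exists if and only if
\begin{equation}\label{char}
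5a+b\in12\Z,
\end{equation}
and it is then unique. Write $I$ for automorphic induction from $H$ to $E$ \cite{AC}. In this section, as in \cite[\S8]{DF}, $\Delta_6=I(\mu_{3,-3})$ and $\Delta_4=I(\mu_{2,2})$. Both have central character $\chi$. Let $\pp=(4+\sqrt3)$, of norm $13$.

\begin{prop}\label{unitary}
There are conjugate self-dual cuspidal representations $\xi_{20}$, $\xi_{21}$ of $\GL_3(\A_H)$ and $\xi_{24}$ of $\GL_2(\A_H)$, unramified at all finite places, with the following weights and traces.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & weights at $\iota_1$ & weights at $\iota_2$ & $13^3\tr t_\pp(I(\xi))$\\\hline
$\xi_{20}$ & $3,-1,-2$ & $2,1,-3$ & $1950$\\
$\xi_{21}$ & $3,1,-2$ & $3,1,-2$ & $990$\\
$\xi_{24}$ & $3,-1$ & $3,-1$ & not needed\\\hline
\end{tabular}
\end{center}
\end{prop}
\begin{proof}
Let $U_m$ be the unitary group of the standard Hermitian lattice $L_0=\OO_H^m$, whose automorphism group is $G_m=\langle\zeta\rangle\wr S_m$. Let $U_m(E)$ act on $W=V_\lambda\otimes V_{\lambda'}$ through $(\iota_1,\iota_2)$, where $\lambda,\lambda'$ are highest weights. A vector $v\in W^{G_m}$ defines a level one automorphic form $f_v$, supported on the class of $L_0$.

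By \cite[Corollaire 5.3]{La}, a level one eigenform has a base change to $H$. This is a sum of conjugate self-dual discrete representations, unramified at all finite places. After dualising if necessary, its weights are $\lambda+\rho$ and $\lambda'+\rho$, where $\rho=(\frac{m-1}2,\ldots,\frac{1-m}2)$. Our weights will not be consecutive, and $m\le3$. So the base change is cuspidal unless it has a character $\mu_{a,b}$ as a summand.

For $\xi_{24}$, take $m=2$, $\lambda=(3,0)$, $\lambda'=(0,-3)$ and $v=\sum_j e_j^3\otimes(e_j^*)^3$. The weights are $(\frac72,-\frac12)$ and $(\frac12,-\frac72)$, and \eqref{char} excludes a character summand. Twisting by $\mu_{-1/2,5/2}$ gives $\xi_{24}$.

Now let $m=3$. A tensor of vectors of weights $x,y$ is fixed by $\langle\zeta\rangle^3$ exactly when $x+5y\equiv0\pmod{12}$. Let $\Nm_1(z)=\iota_1(z)\iota_2(z)$ and $\Nm_2(z)=\iota_1(z)\overline{\iota_2(z)}$, and write $\per$ for the permanent.

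For $\xi_{20}$, take $\lambda=(2,-1,-1)$ and $\lambda'=(1,1,-2)$. Then $V_\lambda=\Sym^3\otimes\det^{-1}$ and $V_{\lambda'}$ is its dual. The congruence forces $x=y=0$. So $W^{G_3}$ is a line, spanned by $e_1e_2e_3\otimes e_1^*e_2^*e_3^*$, and a unit vector $v$ in it satisfies
\begin{equation}\label{c20}
\langle gv,v\rangle=\Nm_2(\per g/\det g).
\end{equation}

For $\xi_{21}$, take $\lambda=\lambda'=(2,1,-1)$, and realise $V_\lambda$ in $\det\otimes\,\C^3\otimes\Sym^2(\C^3)^*$. The congruence forces $x=y$ to be a permutation of $(2,0,0)$. These weight spaces are spanned by the $w_j=e_j\otimes e_k^*e_l^*$ with $\{j,k,l\}=\{1,2,3\}$. So $W^{G_3}$ is a line, spanned by $\sum_jw_j\otimes w_j$, and a unit vector $v$ in it satisfies
\begin{equation}\label{c21}
\langle gv,v\rangle=\tfrac13\sum_{j,k}\Nm_1\bigl(\det g\cdot g_{jk}\cdot\overline{\per g^{jk}}\bigr).
\end{equation}
Here $g^{jk}$ is $g$ with row $j$ and column $k$ removed.

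Put $\nu=\zeta^4+\zeta^3-1$ and $\PP=(\nu)$. Then
$$\nu\bar\nu=4+\sqrt3,\quad \nu+\bar\nu=-3,\quad \Nm_1(\nu)=2-3i,\quad\Nm_2(\nu)=\tfrac12(5-3\sqrt{-3}).$$
The $\PP$-neighbours of $L_0$ correspond to the points of $\mathbb P^2(\FF_{13})$. Since $\zeta$ generates $\FF_{13}^\times$, the group $G_3$ has just three orbits on them. These are represented by $x_1=(1,0,0)$, $x_2=(1,1,0)$ and $x_3=(1,1,1)$, and have sizes $3$, $36$ and $144$.

Let $\gamma_n$ fix $x_n^\perp$ and multiply $x_n$ by $u_n$, where $u_1=\bar\nu/\nu$, $u_2=\zeta^{-1}u_1$ and $u_3=-u_1$. Thus $\gamma_n$ is unitary, and $\gamma_n=1+\frac{u_n-1}n\,{}^tx_nx_n$. The coefficients $(u_n-1)/n$ are
$$(\bar\nu-\nu)/\nu,\qquad(\zeta^{-2}-\zeta)/\nu,\qquad1/\nu.$$
They are integral away from $\PP$, so $\gamma_nL_0$ is the neighbour attached to $x_n$. Hence every $\PP$-neighbour of $L_0$ is isometric to $L_0$, and by conjugation so is every $\bar\PP$-neighbour. It follows that $f_v$ is an eigenvector for $T_\PP$, with eigenvalue
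$$3\langle\gamma_1v,v\rangle+36\langle\gamma_2v,v\rangle+144\langle\gamma_3v,v\rangle.$$
Substituting in \eqref{c20} and \eqref{c21} gives:
\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $\langle\gamma_1v,v\rangle$ & $\langle\gamma_2v,v\rangle$ & $\langle\gamma_3v,v\rangle$ & eigenvalue\\\hline
$\xi_{20}$ & $1$ & $-\frac3{13}$ & $\frac1{13}$ & $\frac{75}{13}$\\
$\xi_{21}$ & $\frac{219-120i}{507}$ & $\frac{11-120i}{507}$ & $\frac{3+24i}{507}$ & $\frac{495-408i}{169}$\\\hline
\end{tabular}
\end{center}

Choose a Hecke eigenform with this eigenvalue, and let $\xi$ be its base change. The eigenvalue is $13\tr t$, where $t$ is the Satake parameter of $\xi$ at one of the two primes above $\pp$. At the other prime the parameter is $t^{-1}$, which is conjugate to $\bar t$ by unitarity. This gives the traces $2\cdot975$ and $2\cdot495$ in the statement.

It remains to exclude a character summand. Suppose there is one, and let $s$ be the corresponding eigenvalue of $t$.

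For $\xi_{20}$, the character must be $\mu_{3,-3}$ by \eqref{char}, so $s+s^{-1}=506/13^3$. Also $\det t=1$ and $\tr t$ is real, so the eigenvalues of $t$ are $1,s,s^{-1}$. This would give $975=13^3+506$, which is false.

For $\xi_{21}$, the character must be $\mu_{-2,-2}$, so $s=(-119\pm120i)/169$. The complementary summand is unitary of rank $2$, with central character $\mu_{4,4}$. Its Satake parameter has determinant $s^{-2}$, so $s(\tr t-s)$ must be real. Since $13^3\tr t=495-408i$, this fails for both signs.
\end{proof}

The weights show that none of these $\xi$ is isomorphic to its conjugate. So each $I(\xi)$ is cuspidal, and it is self-dual, orthogonal and unramified. Looking at the real places, its central character is $\chi$ in rank $6$ and trivial in rank $4$.

\subsection{The parameters}
The table lists the fifteen cases not covered by \cite[Remark 8.3]{DF}, with the eigenvalues found there. Where a row has two indices, the second has the lower sign and the parameter twisted by $\chi$.
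\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
$\mathbf i$ & $\lambda_i(T_{(1+\sqrt3)})$ & $\lambda_i(T_{(4+\sqrt3)})$ & Global Arthur parameter $\psi_i$\\\hline
$\mathbf{3,4}$ & $\pm54$ & $404936$ & $\Delta_6\oplus\chi\oplus[5]$\\
$\mathbf{15,16}$ & $\pm36$ & $30536$ & $\Delta_6\oplus\Delta_4\oplus[1]\oplus[3]$\\
$\mathbf{17,18}$ & $\pm24$ & $25736$ & $(\chi\otimes\Sym^2\Delta_3)\oplus\Delta_4\oplus[3]$\\
$\mathbf{19}$ & $0$ & $9800$ & $\Delta_{(5,1)}[2]\oplus\Delta_{(1,5)}[2]$\\
$\mathbf{20}$ & $0$ & $6344$ & $I(\xi_{20})\oplus[1]\oplus\chi$\\
$\mathbf{21}$ & $0$ & $5384$ & $I(\xi_{21})\oplus[1]\oplus\chi$\\
$\mathbf{22,23}$ & $\pm12\sqrt3$ & $3080$ & $\Delta_6\oplus\Delta_3[2]\oplus[1]\oplus\chi$\\
$\mathbf{24}$ & $0$ & $1160$ & $I(\xi_{24})\oplus\Delta_4\oplus[1]\oplus\chi$\\
$\mathbf{27,28}$ & $\pm12(\sqrt3-1)$ & $-1720$ & $(\chi\otimes\Sym^2\Delta_3)\oplus\Delta_3[2]\oplus\chi$\\
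$\mathbf{31}$ & $0$ & $-39160$ & $\Delta_4[3]\oplus[1]\oplus\chi$\\\hline
\end{tabular}
\end{center}

\begin{thm}\label{three}
These parameters are correct. Thus all $28$ parameters proposed in \cite[\S8]{DF} are correct, and all $31$ are determined.
\end{thm}
\begin{proof}
All the listed parameters are admissible. Each listed pair of eigenvalues belongs to only one $v_i$. By \cite[Proposition 8.1]{DF}, twisting by $\chi$ permutes the parameters occurring in $M^+$, and fixes exactly those of $v_{19},v_{20},v_{21},v_{24},v_{31}$.

$\mathbf{i=3,15,17,22,28}$. Apply Corollary \ref{par} and Proposition \ref{plus}(1), with $d=5,3,3,1,1$ respectively. The last two cases use Lemma \ref{central}. It was checked in \cite{DF} that these parameters give the listed eigenvalues. Twisting settles $i=4,16,18,23,27$.

$\mathbf{i=19}$. Here $e_1(k)=e_2(k)=1$ and the product in \eqref{sign} is empty. Apply Propositions \ref{amf} and \ref{plus}(2). The eigenvalue at $\pp$ is $14\cdot700=9800$.

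$\mathbf{i=20,21}$. Apply Corollary \ref{par} and Proposition \ref{plus}(1) with $d=1$. The eigenvalues at $\pp$ are $1950+2\cdot13^3=6344$ and $990+2\cdot13^3=5384$.

$\mathbf{i=31}$. Let $\psi$ be the parameter of $v_{31}$, so that $\chi\otimes\psi=\psi$. Only the weight $0$ is repeated. So apart from a possible pair $[1]\oplus\chi$, every summand is fixed by the twist, and has the form $I(\xi)[d]$ with $\xi$ cuspidal and unramified \cite{AC}.

Such a $\xi$ has distinct weights, and is self-dual or conjugate self-dual. If it were self-dual, its weights would all be repeated in $I(\xi)$. It would then be $\mu_{0,0}=1$, whose induction is not cuspidal. So $\xi$ is conjugate self-dual. It is cohomological, possibly after a twist by $\mu_{1/2,-5/2}$, and hence tempered \cite[Theorem 1.2]{Ca}.

If every $d$ were at most $2$, we would have
$$|\lambda_{31}(T_\pp)|\le4\cdot13^3(13^{1/2}+13^{-1/2})<35000,$$
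which is false. So some summand is $I(\mu_{a,b})[d]$ with $d=3$ or $4$. If $d=4$ then $|a|=|b|=\frac32$, contrary to \eqref{char}. If $d=3$ then $a,b$ are integers with $|a|,|b|\le2$, not both zero, and \eqref{char} gives $\Delta_4[3]$. What remains has weights $0,0$ at both places, so it is $[1]\oplus\chi$.

$\mathbf{i=24}$. The parameter $\psi_{24}$ occurs in $M^+$, by Corollary \ref{par} and Proposition \ref{plus}(1). It is fixed by the twist, and it differs from the parameters of $v_{19},v_{20},v_{21},v_{31}$. So it belongs to $v_{24}$.
\end{proof}

\section{Congruences for forms of non-parallel weight}
Now let $E$ be any real quadratic field. Let $k_1>k_2\geq2$ be even, and let $q>k_1$ be a prime unramified in $E$. Fix an isomorphism $\overline\Q_q\simeq\C$, and let $\sigma_1,\sigma_2$ be the embeddings of $E$ corresponding to $\infty_1,\infty_2$. Let $F\subset\overline\Q_q$ be a finite extension of $\Q_q$ containing their images, with ring of integers $\Lambda$, uniformiser $\varpi$ and residue field $\FF$.

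Let $\TT$ be the $\Lambda$-algebra generated by the $T_\pp$, $\pp\nmid q$, acting on level one cusp forms of weight $[k_1,k_2]$ and trivial central character. As in \cite{DF}, the eigenvalues are normalised by $a_h(\pp)=\Nm\pp^{(k_1-1)/2}\tr t_\pp(h)$.

\begin{thm}\label{eis}
Assume that $(k_1,k_2)\ne(q-1,2)$, and let $n\ge1$. Let $\theta$ be a homomorphism from the fractional ideals prime to $q$ to $(\Lambda/\varpi^n)^\times$ such that
$$\theta((\alpha))=\sigma_1(\alpha)^{1-k_1/2}\sigma_2(\alpha)^{k_2/2}$$
for all totally positive $\alpha$ prime to $q$. Then there is a $\Lambda$-algebra homomorphism $\TT\to\Lambda/\varpi^n$ with
$$T_\pp\mapsto\Nm\pp^{k_1/2-1}\bigl(\theta(\pp)+\Nm\pp\,\theta(\pp)^{-1}\bigr).$$
In particular, some cuspidal eigenform has these eigenvalues modulo a prime above $\varpi$.
\end{thm}

For $n=1$, such a $\theta$ exists (after enlarging $F$) exactly when $\sigma_1(\varepsilon)^{(k_1+k_2)/2-1}\equiv1\pmod\varpi$ for all totally positive units $\varepsilon$.

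\subsection{Cohomology}
Let $G=\mathrm{PGL}_2$, and let $\OO_{(q)}$ be the ring of $q$-integral elements of $E$. The group $G(\OO_{(q)})^+$ of elements with totally positive determinant acts on
$$\VV=\bigotimes_{j=1,2}\bigl(\Sym^{k_j-2}\Lambda^2\otimes{\det}^{1-k_j/2}\bigr)$$
through $(\sigma_1,\sigma_2)$. Let $P$ be its upper triangular subgroup. This consists of the products $n(b)t(a)$, where $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $t(a)=\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$, with $b\in\OO_{(q)}$ and $a\in\OO_{(q)}^\times$ totally positive.

Let $X$ be the level one Hilbert modular surface for $G$, with Borel--Serre boundary $\partial X$. Its isotropy groups have order prime to $q$, since $\zeta_q+\zeta_q^{-1}\notin E$. Put $\mathcal Y=G(\A_f^q)/G(\widehat\OO_E^q)$. For $A=\VV$, $\VV_F$, $\VV_\FF$ or $\VV_F/\VV$, Shapiro's lemma gives
$$H^*(X,A)=H^*(G(\OO_{(q)})^+,\mathrm{Map}(\mathcal Y,A)),\qquad H^*(\partial X,A)=H^*(P,\mathrm{Map}(\mathcal Y,A)).$$
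The double coset operator $T'_\pp$ acts on functions on $\mathcal Y$, and so compatibly on these groups.

Each boundary component has fundamental group $\mathfrak b\rtimes\langle\varepsilon\rangle$, where $\mathfrak b$ is a fractional ideal and $\varepsilon$ generates the totally positive units. The eigenvalues of $\varepsilon$ on $H^*(\mathfrak b,\VV_F)$ are $\sigma_1(\varepsilon)^{\pm(k_1-k_2)/2}$ and $\sigma_1(\varepsilon)^{\pm((k_1+k_2)/2-1)}$. None of them is $1$, so
\begin{equation}\label{bdry}
H^*(\partial X,\VV_F)=0.
\end{equation}
By the Eichler--Shimura--Harder isomorphism \cite{Ha}, $H^2(X,\VV)\otimes\C$ is therefore a sum of copies of our space of cusp forms, with $T_\pp=\Nm\pp^{k_1/2-1}T'_\pp$.

\begin{lem}\label{h1}
If $(k_1,k_2)\neq(q-1,2)$, then $H^2(X,\VV)$ is torsion-free and surjects onto $H^2(\partial X,\VV)$.
\end{lem}
\begin{proof}
It suffices to show that $H^1(X,\VV_\FF)=0$. Indeed, this gives $H^2(X,\VV)[\varpi]=0$. Since $\VV_\FF$ is self-dual, it also gives $H^3_c(X,\VV_\FF)=0$ by Poincar\'e duality. Then $H^3_c(X,\VV)=0$ by Nakayama's lemma, and the surjectivity follows.

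The group of each component of $X$ contains, with $2$-power index, the image of a group $\SL(\OO_E\oplus\mathfrak a)$. By the congruence subgroup property \cite{Se}, any cocycle on the latter with values in $\VV_\FF$ extends continuously to its closure in $\SL_2(\A_f)$. The module $\VV_\FF$ is a non-trivial irreducible representation of $\SL_2(\OO_E/q)$. By inflation--restriction, we are reduced to showing that $H^1(\SL_2(\OO_E\otimes\Z_q),\VV_\FF)=0$.

On the kernel of reduction modulo $q$, a cocycle $z$ restricts to an equivariant homomorphism, which factors through $\mathfrak{sl}_2(\OO_E/q)$. This homomorphism vanishes unless $(k_1,k_2)=(4,2)$. In that case it is a multiple of the projection given by $\sigma_1$. But $z(n(q))=(n(1)-1)^{q-1}z(n(1))=0$, so it vanishes then too.

It remains to consider $H^1(\SL_2(\OO_E/q),\VV_\FF)$. Suppose that $q$ splits. For $0\le r\le q-3$, the group $H^1(\SL_2(\FF_q),\Sym^r)$ vanishes unless $r=q-3$. To see this, restrict to the Borel subgroup, whose torus acts on the one-dimensional $H^1$ of the unipotent radical with weight $-(r+2)$. By the K\"unneth formula, our group vanishes unless $k_2=2$ and $k_1-2=q-3$.

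Suppose that $q$ is inert. The only irreducible representations of $\SL_2(\FF_{q^2})$ with non-zero $H^1$ are the $\Sym^r\otimes(\Sym^{r'})^{\mathrm{Frob}}$ with $\{r,r'\}=\{1,q-2\}$ \cite[Corollary 4.5]{AJL}. Our $r$ and $r'$ are even.
\end{proof}

\begin{lem}\label{class}
There is a class in $H^2(\partial X,\VV)$ with annihilator $\varpi^n\Lambda$, on which each $T'_\pp$ acts by $\theta(\pp)+\Nm\pp\,\theta(\pp)^{-1}$.
\end{lem}
\begin{proof}
By \eqref{bdry}, we may work in $H^1(\partial X,\VV_F/\VV)$. Let $e,f$ be the standard basis of $\Lambda^2$. For $b\in\OO_{(q)}$, put
$$c(b)=\Bigl(\int_0^{\sigma_1(b)}(f+xe)^{k_1-2}\,dx\Bigr)\otimes e^{k_2-2}.$$
This lies in $\VV$, because the denominators are at most $k_1-1<q$. Changes of variable give
$$c(b+b')=c(b)+n(b)c(b'),\qquad t(a)c(b)=\sigma_1(a)^{-k_1/2}\sigma_2(a)^{k_2/2-1}c(ab).$$
Put $\eta=\theta\,\Nm^{-1}$. For totally positive $a$, the scalar in the second formula is $\eta((a))$ modulo $\varpi^n$.

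Using the Iwasawa decomposition, define $\Theta:\mathcal Y\to\Lambda/\varpi^n$ by $\Theta(n(x)t(y))=\eta(\mathfrak y)$, where $\mathfrak y$ is the ideal of the idele $y$. The element $n(b)t(a)\in P$ acts on $\Theta$ by $\eta((a))^{-1}$. Hence
$$z(n(b)t(a))=\Theta\cdot\varpi^{-n}c(b)$$
is a cocycle on $P$ with values in $\mathrm{Map}(\mathcal Y,\VV_F/\VV)$, killed by $\varpi^n$. The usual upper triangular coset representatives give
$$T'_\pp\Theta=\bigl(\Nm\pp\,\eta(\pp)+\eta(\pp)^{-1}\bigr)\Theta,$$
so $z$ has the required eigenvalues.

Suppose that $\varpi^{n-1}z$ is a coboundary. Evaluating at the identity coset, we find $v\in\VV_F$ with $\varpi^{-1}c(b)\equiv(n(b)-1)v\pmod\VV$ for all $b\in\OO_E$. Take the coefficient of $f^{k_1-2}\otimes e^{k_2-2}$. This gives
$$\varpi^{-1}\sigma_1(b)\equiv R(\sigma_2(b))\pmod\Lambda$$
for a polynomial $R\in F[x]$ of degree at most $k_2-2$. The polynomial $R(x)-\varpi^{-1}x$ has degree less than $q$ and is integral at $0,1,\ldots,q-1$. By Lagrange interpolation, it lies in $\Lambda[x]$. Therefore $\sigma_1\equiv\sigma_2\pmod\varpi$ on $\OO_E$, which is impossible since $q$ is unramified.
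\end{proof}

\begin{proof}[Proof of Theorem \ref{eis}]
Consider a polynomial over $\Lambda$ in the $T_\pp$ that kills the cusp forms. It kills $H^2(X,\VV)$, which is torsion-free, and so it kills the quotient $H^2(\partial X,\VV)$. Thus $\TT$ acts on the class of Lemma \ref{class}, and this gives the homomorphism. For the last assertion, note that $\TT$ is finite and flat over $\Lambda$. So the resulting maximal ideal contains a minimal prime of characteristic zero, which corresponds to an eigenform.
\end{proof}

\subsection{The conjecture of Dummigan and Fretwell}
The conjecture starts from an eigenform in $S_k(\Gamma_0(d_E),\chi_{d_E})$, where $d_E$ is the discriminant, whose residual representation at a prime $q>2k$ is induced from $E$. In that setting $k$ is even and $(q)=\mathcal Q\overline{\mathcal Q}$ splits. The inducing character, called $\psi$ in \cite{DF}, is an $\FF_q^\times$-valued character $\phi$ of the ideals prime to $q$. With $\overline\phi$ its Galois conjugate, it satisfies
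\begin{equation}\label{phi}
\phi((\alpha))\equiv\alpha^{k-1}\ (\mathrm{mod}\ \mathcal Q)\ \text{ for totally positive }\alpha,\qquad \phi\overline\phi=\Nm^{k-1}.
\end{equation}
The second identity comes from the determinant of the residual representation. We use nothing else about the eigenform.

\begin{cor}\label{conj}
Let $k=j+\kappa$ with $j\ge0$ and $\kappa\geq4$ even. Let $q>2k$ split in $E$, and let $\phi$ satisfy \eqref{phi}. Then there are a level one cuspidal eigenform $h$ of weight $[j+2\kappa-2,j+2]$ and a prime $\mathfrak q'\mid q$ of its coefficient field such that
$$a_h(\pp)\equiv\overline\phi(\pp)+\phi(\pp)\Nm\pp^{\kappa-2}\pmod{\mathfrak q'}\qquad\text{for all }\pp\nmid q.$$
Thus \cite[Conjecture 7.6]{DF} holds, even without its hypothesis that $p^{\kappa-1}\not\equiv1\pmod q$ for the primes $p\mid d_E$.
\end{cor}
\begin{proof}
Put $k_1=j+2\kappa-2$ and $k_2=j+2$. Then $k_1>k_2$ and $q>k_1+k_2\geq k_1+2$. Choose $\overline\Q_q\simeq\C$ so that $\sigma_1$ induces $\mathcal Q$. By \eqref{phi}, the character $\theta=\overline\phi\,\Nm^{1-k_1/2}$ satisfies the hypothesis of Theorem \ref{eis} with $n=1$, and
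$$\Nm^{k_1/2-1}(\theta+\Nm\theta^{-1})=\overline\phi+\phi\,\Nm^{k_1-k}=\overline\phi+\phi\,\Nm^{\kappa-2}.\qedhere$$
\end{proof}

\begin{remar}
The exception in Theorem \ref{eis} is necessary. For $E=\Q(\sqrt5)$, $q=11$ and weight $[10,2]$, the character $\theta$ exists but there are no cusp forms. The same happens for $E=\Q(\sqrt2)$, $q=7$ and weight $[6,2]$. These are the two failures recorded in \cite[\S7.1]{DF}, and in both $(k_1,k_2)=(q-1,2)$. On the other hand, the theorem proves the congruences observed there over $\Q(\sqrt5)$, at all $\pp\nmid q$: modulo $29$ in weights $[10,6]$, $[12,4]$ and $[14,2]$, and modulo $11$ in weight $[8,4]$.
\end{remar}

\end{document}
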